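\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\pb}{\textsc{Diameter-Tree}\xspace}
\newcommand{\np}{{\sf NP}\xspace}
\newcommand{\tw}{{\sf tw}}
\newcommand{\tcw}{{\sf tcw}}
\newcommand{\diam}{{\sf diam}}
\newcommand{\opt}{{\sf opt}}
\newcommand{\val}{{\sf val}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\head}[1]{\vspace{.25cm}\noindent\textbf{#1}}

\title{Complexity dichotomies for finding a spanning tree\\ with minimum reload cost diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the \pb problem of Wirth and Steffan~(2001), a path in an edge-colored graph pays a reload cost for each pair of consecutive edges, and the goal is a spanning tree whose most expensive path is as cheap as possible. Baste et al.~(2017) showed that the problem is polynomial on cacti and \np-hard on outerplanar graphs. We determine its complexity on every minor-closed class: it is solvable in polynomial time if the class has bounded tree-cut width, and it is \np-hard otherwise. The same parameter governs all classes closed under topological minors. On such a class, bounded tree-cut width yields a pseudo-polynomial algorithm and a fully polynomial-time approximation scheme. If the tree-cut width is unbounded, it is \np-complete to decide whether the optimum is zero, even with costs $0$ and $1$, so no approximation ratio can be achieved unless ${\sf P}=\np$. We also settle the parameterization by tree-cut width, left open by Baste et al.: the problem is in {\sf XP} for polynomially bounded costs, and {\sf W}[1]-hard already for diameter zero.
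\end{abstract}

\section{Introduction}\label{sec:intro}

In many networks the expensive step is to pass from one kind of link to another. Cargo is moved between carriers, data is converted between technologies, and a radio is retuned between frequencies. Wirth and Steffan~\cite{WS} modeled this by coloring the edges of a graph and charging a \emph{reload cost} for each two consecutive edges of a path, depending on their colors. They asked for a spanning tree of minimum diameter under these costs, a problem known as \pb. Its simplest case, diameter zero, asks for a spanning tree that avoids a given set of \emph{forbidden transitions}~\cite{KLM}.

The problem is hard in general, so research has concentrated on restricted networks. Wirth and Steffan~\cite{WS} and Galbiati~\cite{Ga} proved inapproximability results for maximum degree $5$ and $4$, and degree $3$ is polynomial under the triangle inequality~\cite{WS}. Baste, G\"oz\"upek, Paul, Sau, Shalom, and Thilikos~\cite{BGPSST} studied the diameter $k$, the treewidth $\tw$, and the maximum degree $\Delta$ as parameters. They proved that the problem stays \np-hard when any two of these are constant, and is fixed-parameter tractable in all three. For polynomially bounded costs it is in {\sf XP} and {\sf W}[1]-hard parameterized by $\tw+\Delta$. They also gave a polynomial-time algorithm on cacti, and proved \np-hardness on outerplanar graphs.

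These results give two unrelated sources of tractability: small treewidth together with small degree, and the structure of cacti, whose degrees are unbounded. They do not say what the two have in common, or whether there are others. Among further parameters to be examined, Baste et al.\ list \emph{tree-cut width}, introduced by Wollan~\cite{Wo}. This parameter and its variants have been applied to other problems with transitions~\cite{GOPSS,BLOPS}.

\head{Our results.} We show that tree-cut width is exactly the border of tractability of \pb. Table~\ref{tab} summarizes the two dichotomies that we prove.

\begin{table}[htb]
\centering
\begin{tabular}{|l||c|c|}
\hline
Class closed under & Bounded tree-cut width & Unbounded tree-cut width\\
\hline\hline
minors & polynomial time & \np-hard for $k=0$\\
(Theorem~\ref{thm:minor}) & for arbitrary costs & and costs in $\{0,1\}$\\
\hline
topological minors & pseudo-polynomial time & \np-hard for $k=0$\\
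(Theorem~\ref{thm:top}) & and an FPTAS & and costs in $\{0,1\}$\\
\hline
\end{tabular}
\caption{The complexity of \pb on a graph class.}\label{tab}
\end{table}

On a minor-closed class, \pb is polynomial if the tree-cut width is bounded and \np-hard otherwise. The criterion is explicit: the class must fail to contain each of four simple families of graphs. The cactus algorithm and the hardness on outerplanar graphs are two instances of this classification. New polynomial cases include all graphs whose minimal edge cuts have bounded size.

On a class closed under topological minors, the problem either has a fully polynomial-time approximation scheme (FPTAS) or cannot be approximated at all, and tree-cut width again decides which. For polynomially bounded costs, and in particular for forbidden transitions, this is a dichotomy between polynomial time and \np-hardness. The algorithm runs in time $(n(k+1))^{\Ocal(w^2)}$ on graphs of tree-cut width $w$.

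Neither feature of this running time can be removed in general. Graphs with $\tw\le 3$ and $\Delta\le 3$ have bounded tree-cut width, and on them the problem is weakly \np-hard~\cite[Theorem~3]{BGPSST}. Moreover, we prove {\sf W}[1]-hardness parameterized by $w$ even for $k=0$.

Our proofs build on earlier ideas. The use of \textsc{2-Sat} at vertices of large degree comes from the cactus algorithm of~\cite{BGPSST}, and one of our five reductions is essentially their reduction for outerplanar graphs. We run \textsc{2-Sat} inside the dynamic programming framework of Ganian, Kim, and Szeider~\cite{GKS}. The topological-minor obstructions to tree-cut width were determined by Jacob, Lochet, and Paul~\cite{JLP}, and we claim no novelty for Theorem~\ref{thm:obs}, which is a statement of this kind. We prove it in the form we need because its lemmas are used again for minor-closed classes. There the difficulty is that paths can have exponentially many different costs. We show that some optimal tree needs only numbers from a set of polynomial size, which can be computed in advance.

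\head{Organization of the paper.} Section~\ref{sec:prelim} contains definitions and the results that we cite. The hardness results are in Section~\ref{sec:hard}, and Section~\ref{sec:structure} describes the graphs that they do not cover. Section~\ref{sec:xp} gives the algorithm for bounded tree-cut width and the dichotomy for topological minors. Section~\ref{sec:minor} treats minor-closed classes with arbitrary costs. Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Graphs and sets.} Graphs are finite and simple, and $n$ denotes the number of vertices. We write $[0,k]$ for $\{0,1,\dots,k\}$. For $U\subseteq V(G)$, let $\delta(U)$ be the set of edges with exactly one end in $U$. We call $U$ \emph{connected} if $G[U]$ is connected. A \emph{bond} of a connected graph is a set $\delta(U)$ such that both $U$ and its complement are non-empty and connected.

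A graph $H$ is a \emph{topological minor} of $G$ if $G$ contains a subdivision of $H$. It is an \emph{immersion} of $G$ if its vertices can be mapped injectively to vertices of $G$, and its edges to pairwise edge-disjoint paths joining the images of their ends.

\head{Reload costs and definition of the problem.} An instance of \pb is a connected graph $G$ with an edge-coloring and a symmetric table of non-negative integer costs for pairs of colors, written in binary. For adjacent edges $e,f$ let $c(e,f)$ be the cost of their colors. Every symmetric function on adjacent edges arises in this way, by giving each edge its own color. A path with edges $e_1,\dots,e_\ell$ costs $\sum_{i=2}^{\ell}c(e_{i-1},e_i)$. The \emph{diameter} $\diam(T)$ of a tree is the largest cost of a path in $T$, and $\opt$ is the smallest diameter of a spanning tree. The decision version asks whether $\opt\le k$.

\head{Five families of graphs.} The \emph{wall} $W_t$ is obtained from the $t\times 2t$ grid by deleting every second vertical edge in a brick pattern, and then the vertices of degree one. Every planar graph with $\Delta\le3$ is a topological minor of a wall, and every planar graph is a minor of one.

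A \emph{tripod with feet} $(x_1,x_2,x_3)$ consists of a center and three internally disjoint paths, its \emph{legs}, from the center to $x_1$, $x_2$, and $x_3$. Feet may coincide. The first leg to each foot is a single edge, and every further leg to that foot has length two. The last edges of the legs are the \emph{foot edges}. Let $x,y,z$ be distinct. The graphs $S^1_t$, $S^2_t$, and $S^3_t$ consist of $t$ tripods that share only their feet, which are $(x,x,x)$, $(x,x,y)$, and $(x,y,z)$, respectively. Thus $S^1_t$ consists of $t$ diamonds glued at one vertex, and $S^3_t=K_{3,t}$.

The \emph{thick path} $P_t$ has vertices $h_0,\dots,h_t$ and, for each $j\in\{1,\dots,t\}$, a \emph{bundle} of $t$ further vertices adjacent exactly to $h_{j-1}$ and $h_j$.

A graph is \emph{$t$-free} if none of $W_t,S^1_t,S^2_t,S^3_t,P_t$ is a topological minor of it. We always take $t\ge3$. By the grid theorem~\cite{RS}, there is $\omega=\omega(t)$ such that every $t$-free graph has a tree decomposition with bags of size at most $\omega$.

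\head{Tree-cut decompositions.} A \emph{tree-cut decomposition} of $G$ is a rooted tree whose nodes $\tau$ carry pairwise disjoint, possibly empty bags $X_\tau$ covering $V(G)$. Let $V_\tau$ be the union of the bags of $\tau$ and its descendants. To form the \emph{torso} at $\tau$, identify the vertices in each component of the tree minus $\tau$ into one new vertex, keeping parallel edges. Then suppress new vertices of degree at most two for as long as possible. The \emph{width} is the maximum, over all $\tau$, of $|\delta(V_\tau)|$ and the number of vertices of the torso. The \emph{tree-cut width} $\tcw(G)$ is the minimum width of a decomposition.

\begin{proposition}[Wollan~\cite{Wo}]\label{prop:wollan}
If $H$ is an immersion of $G$, then $\tcw(H)\le\tcw(G)$. Walls have unbounded tree-cut width. For every $p$, each graph of sufficiently large tree-cut width has $W_p$ as an immersion.
\end{proposition}

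A child $\beta$ of $\tau$ is \emph{thin} if $\delta(V_\beta)$ has at most two edges and each of them has an end in $X_\tau$. The next statement combines the approximation algorithm of~\cite{KOPST} with the nice decompositions of~\cite{GKS}.

\begin{proposition}[\cite{KOPST,GKS}]\label{prop:nice}
Given $G$ with $\tcw(G)=w$, one can compute in time $2^{\Ocal(w^2\log w)}n^{\Ocal(1)}$ a tree-cut decomposition of width at most $2w$ with $\Ocal(n)$ nodes, in which every node has at most $4w+1$ children that are not thin.
\end{proposition}

\section{NP-hardness results}\label{sec:hard}

In this section all costs are $0$ or $1$. Two adjacent edges are \emph{in conflict} if their cost is $1$. A tree has diameter $0$ exactly when it contains no two edges in conflict.

\begin{theorem}\label{thm:hard}
Let $\mathcal F$ be one of the families $(W_t)$, $(S^1_t)$, $(S^2_t)$, $(S^3_t)$, $(P_t)$. On topological minors of members of $\mathcal F$, deciding whether $\opt=0$ is \np-complete, even with costs in $\{0,1\}$.
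\end{theorem}

\begin{proof}
Membership in \np is clear. For the three families of tripods we use two observations. A spanning tree contains at least one foot edge of every tripod. Conversely, a tripod without its feet is a tree, so any single foot edge suffices to attach it.

\smallskip\noindent\emph{The family $(S^1_t)$.} As in~\cite[Theorem~1]{BGPSST}, we reduce from \textsc{3-Sat}. Take one tripod per clause and label its foot edges with the three literals of the clause. Adjacent edges with complementary labels are in conflict. The labels in a conflict-free spanning tree are consistent and meet every clause. Conversely, a satisfying assignment lets us attach each tripod by a true literal.

\smallskip\noindent\emph{The family $(S^2_t)$.} We reduce from \textsc{3-Sat} with the same conflict rule. Write $(\ell_1,\ell_2;\ell_3)$ for a tripod whose foot edges at $x$ are labeled $\ell_1,\ell_2$ and whose foot edge at $y$ is labeled $\ell_3$. Take $(\ell_1,\ell_2;\ell_3)$ for each clause $\ell_1\vee\ell_2\vee\ell_3$, take $(\ell,\ell;\bar\ell)$ for each literal $\ell$, and add one unlabeled tripod.

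Given a satisfying assignment, attach each labeled tripod by one true literal, and use the unlabeled one to join $x$ to $y$. Conversely, consider a conflict-free spanning tree. It cannot use $\bar\ell$ at $x$ and $\ell$ at $y$, since then no foot edge of $(\ell,\ell;\bar\ell)$ would be available. Hence its labels are consistent, and they meet every clause.

\smallskip\noindent\emph{The family $(S^3_t)$.} We reduce from \textsc{3-Coloring} of a graph $H$. The centers of the tripods are the vertices of $H$ and one extra vertex. For every $uv\in E(H)$ and every foot $a$, the edges $ua$ and $va$ are in conflict. In a conflict-free spanning tree, choosing a neighbor of each center gives a proper coloring. Conversely, attach every vertex of $H$ to the foot of its color, and the extra vertex to all three feet.

\smallskip\noindent\emph{The family $(P_t)$.} We reduce from \textsc{Multicolored Independent Set}. Given a graph $H$ and a partition $V_1,\dots,V_m$ of $V(H)$, it asks for an independent set with one vertex in each part. Take vertices $h_0,\dots,h_m$. Every vertex of bundle $j$ has a \emph{left} edge to $h_{j-1}$ and a \emph{right} edge to $h_j$. The bundle contains:
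\begin{itemize}
\item for each $v\in V(H)$, a \emph{wire} with left edge labeled $\bar v$ and right edge labeled $v$;
\item for each $v\in V_j$, a \emph{selector} with unlabeled left edge and right edge labeled $v$.
\end{itemize}
Two adjacent edges are in conflict if their labels are $v$ and $\bar v$, or $u$ and $v$ with $uv\in E(H)$. The graph is a subgraph of a thick path.

Given a solution $I$, take the right edges of the wires and selectors of $I$, the left edges of all other wires, and the left edges of all selectors. This is a conflict-free spanning tree. Conversely, a spanning tree contains both edges of some vertex of bundle $j$. If the tree is conflict-free, this vertex is not a wire, so it is the selector of some $v_j\in V_j$. Thus the label $v_j$ is used at $h_j$. If a label $v$ is used at $h_{i-1}$, the wire of $v$ in bundle $i$ must use its right edge, so $v$ is used at $h_i$. Therefore $v_1,\dots,v_m$ are all used at $h_m$, and they form an independent set.

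\smallskip\noindent\emph{The family $(W_t)$.} It suffices to construct planar instances with $\Delta\le3$. Plesn\'ik~\cite{Pl} proved that \textsc{Hamiltonian Cycle} is \np-complete on planar digraphs in which every vertex is incident with at most three arcs. Take such a digraph with at least three vertices. Call an arc \emph{forced} if it is the only arc leaving its tail or the only arc entering its head. Of two opposite arcs, one is forced, and then the other lies on no Hamiltonian cycle and can be deleted. We may thus assume that there are no opposite arcs, and that all in- and out-degrees are positive.

Choose a forced arc $(u,v)$, which exists by the degree bound. Replace it with arcs $(s,v)$ and $(u,s')$, where $s,s'$ are new vertices. Declare two arcs to be in conflict if they have the same head or the same tail, and forget the orientations. The conflict-free spanning trees are exactly the directed Hamiltonian paths from $s$ to $s'$. These correspond to the Hamiltonian cycles of the original digraph.
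\end{proof}

\begin{theorem}\label{thm:w1}
Deciding whether $\opt=0$ is {\sf W}$[1]$-hard parameterized by $\tcw$, even with costs in $\{0,1\}$.
\end{theorem}

\begin{proof}
\textsc{Multicolored Independent Set} is {\sf W}[1]-hard parameterized by $m$~\cite{CFK}. In the reduction for $(P_t)$, put $h_0,\dots,h_m$ in the root bag and each other vertex in its own leaf bag. This decomposition has width at most $m+1$.
\end{proof}

\section{The structure of $t$-free graphs}\label{sec:structure}

We now describe the graphs that avoid all five families. Fix $t\ge3$ and define
\[
z(s)=\omega t s^3,\qquad q(s,m)=3sm\,z(s),\qquad \sigma=t^{2t}+1,\qquad M=z(2\sigma)+2\sigma+t+3 .
\]
Every tree on $\sigma$ vertices has a vertex of degree at least $t$ or a path with $2t$ edges.

\begin{lemma}\label{lem:hit}
Let $G$ be $t$-free and let $Y\subseteq V(G)$ with $|Y|\le s$. There is a set $Z\subseteq V(G)\setminus Y$ with $|Z|\le z(s)$ such that every component of $G-(Y\cup Z)$ sends at most two edges to $Y$.
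\end{lemma}

\begin{proof}
Let $\mathcal C$ be the family of connected subsets of $V(G)\setminus Y$ that send at least three edges to $Y$. Fix three such edges for each $C\in\mathcal C$. In a spanning tree of $G[C]$, the median of their three ends has internally disjoint paths to these ends. Extending the paths by the three edges gives a subdivided tripod with feet in $Y$, because in a simple graph at most one leg to each foot is a single edge. If $\mathcal C$ had $ts^3$ disjoint members, then $t$ of the tripods would have the same feet. They would form a subdivision of $S^1_t$, $S^2_t$, or $S^3_t$.

Now root a tree decomposition of $G$ with bags of size at most $\omega$. Repeatedly choose a member of $\mathcal C$ for which the highest bag meeting it is as deep as possible. Select that bag, and discard all members that meet the bag. The chosen members are pairwise disjoint, so fewer than $ts^3$ bags are selected. Let $Z$ be their union minus $Y$. It meets every member of $\mathcal C$.
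\end{proof}

A component of $G-Y$ is \emph{heavy} if it sends at least three edges to $Y$.

\begin{lemma}\label{lem:heavy}
Let $G$ be $t$-free and $|Y|\le s$. Suppose that no vertex outside $Y$ is joined to a vertex of $Y$ by $m$ internally disjoint paths. Then the heavy components of $G-Y$ send at most $q(s,m)$ edges to $Y$ in total.
\end{lemma}

\begin{proof}
Take $Z$ from Lemma~\ref{lem:hit}. Every heavy component meets $Z$. Hence each component of $G-(Y\cup Z)$ inside a heavy component has a neighbor in $Z$. For each pair in $Y\times Z$, fewer than $m$ components of $G-(Y\cup Z)$ are adjacent to both vertices, and each of them sends at most two edges to $Y$. Adding the edges between $Y$ and $Z$ gives at most $2sm\,z(s)+s\,z(s)\le q(s,m)$.
\end{proof}

Let $\Theta$ be the graph on $V(G)$ in which two vertices are adjacent if $G$ has $M$ internally disjoint paths between them.

\begin{lemma}\label{lem:bundles}
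Let $G$ be $t$-free and $|Y|\le2\sigma$. For every edge of $\Theta[Y]$ one can choose $t+2$ paths of $G$ between its ends, so that the interiors of all chosen paths are non-empty, pairwise disjoint, and disjoint from $Y$. Consequently, every component of $\Theta$ has fewer than $\sigma$ vertices.
\end{lemma}

\begin{proof}
Take $Z$ from Lemma~\ref{lem:hit}. Among $M$ internally disjoint paths for an edge of $\Theta[Y]$, at most one is a single edge, and at most $2\sigma+z(2\sigma)$ have an inner vertex in $Y\cup Z$. Choose $t+2$ of the others. The interior of a chosen path lies in a component of $G-(Y\cup Z)$. The only edges from this component to $Y$ are the first and last edges of the path. So different chosen paths lie in different components.

If $\Theta$ contained a tree on $\sigma$ vertices, we could apply this to its vertex set. A vertex of degree at least $t$ would give a subdivision of $S^1_t$, and a path with $t$ edges would give a subdivision of $P_t$.
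\end{proof}

\begin{theorem}[cf.~\cite{JLP}]\label{thm:obs}
The tree-cut width of $t$-free graphs is bounded by a function of $t$. Each of the five families has unbounded tree-cut width.
\end{theorem}

\begin{proof}
Let $G$ be $t$-free, $q=q(\omega\sigma,M)$, and $p=4q+4+2\omega\sigma$. A large wall contains $p$ disjoint paths called rows and $p$ disjoint paths called columns, with every row meeting every column. It also contains one vertex on each row such that any two of these are joined by three edge-disjoint paths: take vertices of degree three far from the boundary. Suppose that $\tcw(G)$ is so large that Proposition~\ref{prop:wollan} gives an immersion of this wall. Let $A$ be the image of the $p$ vertices. The rows become edge-disjoint connected subgraphs of $G$, and so do the columns.

Some bag $X$ of a tree decomposition, with $|X|\le\omega$, leaves at most $p/2$ vertices of $A$ in each component of $G-X$. Let $Y$ be the union of the components of $\Theta$ that meet $X$. Then $|Y|\le\omega\sigma\le p/2$ by Lemma~\ref{lem:bundles}. A component of $G-Y$ that meets $A$ misses some other vertex of $A$, so it is heavy. Hence there is a union $U$ of heavy components that contains between $p/4$ and $3p/4$ vertices of $A$. By Lemma~\ref{lem:heavy}, $|\delta(U)|\le q<p/4$. It follows that some row lies inside $U$ and some row lies outside $U$. But then each of the $p$ columns contains an edge of $\delta(U)$, a contradiction.

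For the second statement, Proposition~\ref{prop:wollan} shows that it suffices to find any given wall as an immersion in each family. In $P_t$, map its vertices to distinct $h_j$, and give each edge its own vertex in every bundle that it crosses. In $S^i_t$, map its vertices to distinct centers. Route each edge along one leg at each end, and through a spare tripod if the two feet differ.
\end{proof}

\section{An XP algorithm parameterized by tree-cut width}\label{sec:xp}

We first express the problem by conditions that can be checked at single vertices. Root a spanning tree $T$ at a vertex $r$. An edge of $T$ \emph{leaves} its end farther from $r$ and \emph{enters} its other end. If $f$ leaves $v$, its \emph{height} is
\begin{equation}\label{eq:height}
h_T(f)=\max\bigl(\{0\}\cup\{h_T(e)+c(e,f)\mid e\text{ enters }v\}\bigr).
\end{equation}
This is the largest cost of a path that starts with $f$ and moves away from the root. Consider the vertex of a path that is closest to $r$. It shows that $\diam(T)\le k$ if and only if all heights are at most $k$ and
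\begin{equation}\label{eq:turn}
h_T(e)+c(e,e')+h_T(e')\le k
\end{equation}
for all distinct edges $e,e'$ that enter the same vertex.

Suppose that each edge $e$ of $G$ has a \emph{list} $D_e\subseteq[0,k]$. A \emph{labeling} declares each edge to be unused or used. A used edge $e$ receives a direction, a rank $d(e)\in\{1,\dots,n\}$, and a value $h(e)\in D_e$. The labeling is \emph{valid at $v$} if the following hold.
\begin{enumerate}
\item[(L1)] Exactly one used edge leaves $v$ if $v\neq r$, and none if $v=r$.
\item[(L2)] If $e$ enters $v$ and $f$ leaves $v$, then $d(e)>d(f)$ and $h(e)+c(e,f)\le h(f)$.
\item[(L3)] If distinct edges $e,e'$ enter $v$, then $h(e)+c(e,e')+h(e')\le k$.
\end{enumerate}
It is \emph{valid} if it is valid at every vertex.

\begin{lemma}\label{lem:label}
The used edges of a valid labeling form a spanning tree $T$ with $\diam(T)\le k$. Conversely, if $\diam(T)\le k$ and $h_T(e)\in D_e$ for all $e\in E(T)$, then there is a valid labeling.
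\end{lemma}

\begin{proof}
Ranks decrease along directed walks, so following the leaving edges from any vertex leads to $r$. There are $n-1$ used edges, so they form a spanning tree $T$. By (L2) and induction, $h_T(e)\le h(e)\le k$, and then (L3) gives~\eqref{eq:turn}. Conversely, use depths as ranks and heights as values.
\end{proof}

A node of a tree-cut decomposition may have arbitrarily many thin children, and all of them interact through (L3). We handle them with the following standard encoding.

\begin{lemma}\label{lem:2sat}
Consider variables over a finite totally ordered domain, and constraints on at most two variables each. If every constraint is closed upward or closed downward in the product order, then a solution can be found, if one exists, in time polynomial in the number of variables, constraints, and domain elements.
\end{lemma}

\begin{proof}
Introduce Boolean variables $[x\ge a]$, with the implications that make them monotone in $a$. Write $[x>a]$ for the next threshold, or for ``false'' if $a$ is the largest element. For each pair $(a,b)$ excluded by an upward closed constraint on $(x,y)$, add the clause $[x>a]\vee[y>b]$. For each pair excluded by a downward closed constraint, add $\neg[x\ge a]\vee\neg[y\ge b]$. Unary constraints are treated in the same way. The result is an equivalent instance of \textsc{2-Sat}.
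\end{proof}

\begin{theorem}\label{thm:xp}
If $\tcw(G)\le w$ and all lists have size at most $\lambda$, then a valid labeling can be found, if one exists, with $(n\lambda)^{\Ocal(w^2)}$ arithmetic operations. In particular, the decision version of \pb can be solved in time $(n(k+1))^{\Ocal(w^2)}$, up to a factor polynomial in the input size.
\end{theorem}

\begin{proof}
Compute the decomposition of Proposition~\ref{prop:nice}. For a node $\tau$, consider the labelings of the edges with an end in $V_\tau$ that are valid at every vertex of $V_\tau$. The \emph{table} of $\tau$ is the set of their restrictions to $\delta(V_\tau)$, each stored with one witness. A valid labeling exists exactly when the table of the root is non-empty. We compute the tables from the leaves upward.

At a node $\tau$, guess for each vertex of $X_\tau\setminus\{r\}$ the edge that leaves it. Let $F$ consist of these edges, the edges of $G[X_\tau]$, the edges of $\delta(V_\tau)$, and the edges of $\delta(V_\alpha)$ for all children $\alpha$ that are not thin. Then $|F|=\Ocal(w^2)$. Guess the labels of $F$ as well, for a total of $(n\lambda)^{\Ocal(w^2)}$ guesses. Discard a guess if its restriction to some such $\delta(V_\alpha)$ is not in the table of $\alpha$. Discard it also if the edges of $F$ violate (L1), (L2), or (L3) at a vertex of $X_\tau$.

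Call an edge \emph{free} if it has an end in $X_\tau$ and is not in $F$. Each free edge lies in $\delta(V_\beta)$ for a unique thin child $\beta$. For each thin child $\beta$, retain the entries of its table such that:
\begin{itemize}
\item the entry agrees with the guess on $F$;
\item no free edge leaves a vertex of $X_\tau$; and
\item every free edge satisfies (L2) and (L3) with the edges of $F$ at its end in $X_\tau$.
\end{itemize}
Discard the guess if some $\beta$ has no retained entry. Otherwise, the guess extends to a labeling that is valid on $V_\tau$ if and only if we can choose one retained entry per thin child so that (L3) holds for all pairs of free edges at the vertices of $X_\tau$.

Give each free edge $e$ a variable $x_e\in\{-\infty\}\cup\bigcup_f D_f$. An entry assigns to it the value $h(e)$, or $-\infty$ if $e$ is unused. For each thin child, require its at most two variables to dominate, coordinatewise, the values of some retained entry. This constraint is closed upward. For distinct free edges $e,e'$ with a common end in $X_\tau$, require $x_e+c(e,e')+x_{e'}\le k$. This constraint is closed downward.

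A suitable choice of entries satisfies this system. Conversely, given a solution, lower the variables of each thin child to the values of a retained entry. The downward closed constraints remain true, so these entries are suitable. Lemma~\ref{lem:2sat} therefore decides whether the guess extends, and we record the restriction to $\delta(V_\tau)$ of every guess that does.

For the last statement, take $D_e=[0,k]$ and apply Lemma~\ref{lem:label}.
\end{proof}

We can now prove the first dichotomy.

\begin{theorem}\label{thm:top}
Let $\Gcal$ be a class closed under topological minors.
\begin{enumerate}
\item If $\Gcal$ has bounded tree-cut width, then \pb on $\Gcal$ has a pseudo-polynomial algorithm and an FPTAS.
\item Otherwise, deciding whether $\opt=0$ on $\Gcal$ is \np-complete, even with costs in $\{0,1\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that the tree-cut width is unbounded. By Theorem~\ref{thm:obs}, for each $t$ the class contains one of $W_t,S^1_t,S^2_t,S^3_t,P_t$. One family occurs for infinitely many $t$, so $\Gcal$ contains that whole family and Theorem~\ref{thm:hard} applies.

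If the tree-cut width is bounded, Theorem~\ref{thm:xp} gives a pseudo-polynomial algorithm. For the FPTAS, let $\varepsilon\in(0,1)$ and first test whether $\opt=0$. If not, try every positive value $\gamma$ of $c$. Put
\[
\mu=\varepsilon\gamma/n,\qquad K=\lfloor n^2/\varepsilon\rfloor,\qquad c'(e,f)=\min\{\lfloor c(e,f)/\mu\rfloor,\,K+1\}.
\]
Use Theorem~\ref{thm:xp} to find a tree of minimum $c'$-diameter, if that minimum is at most $K$. Return the best tree found with respect to $c$.

Consider the iteration in which $\gamma$ is the largest cost of two adjacent edges in an optimal tree. Then $\gamma\le\opt\le n\gamma$. The $c'$-diameter of that tree is an integer at most $\opt/\mu\le n^2/\varepsilon$, so a tree is found. The tree found contains no pair of $c'$-cost $K+1$. Hence its $c$-diameter is at most $\mu(\opt/\mu+n)\le(1+\varepsilon)\opt$.
\end{proof}

\section{A polynomial-time algorithm on minor-closed classes}\label{sec:minor}

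In this section costs are arbitrary. Throughout, $G$ is a connected graph \emph{all of whose minors are $t$-free}. The integer $t$ is fixed, and ``bounded'' means bounded by a function of $t$. We compute a set of polynomial size that can replace $[0,k]$ as the list of every edge.

Fix a root $r$, and let $Y$ consist of $r$ and all vertices that are not isolated in $\Theta$. This set can be computed by maximum flows.

\begin{lemma}\label{lem:Y}
The size of $Y$ is bounded. There are bounded numbers $q$ and $b$ such that every component of $G-Y$ sends at most $q$ edges to $Y$ and has no bond with more than $b$ edges.
\end{lemma}

\begin{proof}
We first show that $\Theta$ has fewer than $\sigma$ components that contain an edge. Otherwise it has a matching of size $\sigma$, and Lemma~\ref{lem:bundles} gives $\sigma$ disjoint subdivisions of $K_{2,t+2}$ in $G$. Contract edges to obtain a connected minor whose vertex set is partitioned into $\sigma$ copies of $K_{2,t+2}$. Choose $\sigma-1$ \emph{links}, that is, edges that join the copies in the pattern of a tree. Call the two vertices on the small side of a copy its \emph{poles}. Any two given vertices of a copy can be turned into poles by at most two contractions, which leave at least a $K_{2,t}$.

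Suppose that some copy is incident with $t$ links. Turn the other ends of these links into poles, and contract the copy and the links to one vertex. We obtain $t$ copies of $K_{2,t}$ that share a pole, and hence an $S^1_t$ minor.

Otherwise the links form a path through at least $2t$ copies. Turn the ends of the links of this path into poles. Call a copy on the path \emph{passing} if its links end at two different poles, and \emph{hanging} otherwise. If $t$ copies are passing, contracting the links and all hanging copies gives a $P_t$ minor. If $t$ copies are hanging, contracting the links and all passing copies gives an $S^1_t$ minor. Each case is a contradiction.

Together with Lemma~\ref{lem:bundles}, this gives $|Y|\le\sigma^2$. Since $Y$ is a union of components of $\Theta$, Lemma~\ref{lem:heavy} allows us to take $q=q(\sigma^2,M)$.

Put $m_1=q(1,M)+1$, $m_2=q(1,m_1)+1$, and $b=m_2^2$. Suppose that a component $K$ of $G-Y$ has a bond with more than $b$ edges, between $U$ and $U'$. The bond has at least $m_2$ distinct ends on one side, say in $U'$. Contract $U$ to a vertex $x$, and apply Lemma~\ref{lem:heavy} to this minor of $K$ and the set $\{x\}$. Some $v\in U'$ is joined to $x$ by $m_1$ internally disjoint paths. Hence $v$ has at least $m_1$ neighbors in the component $C$ of $K-v$ that contains $U$. Now apply Lemma~\ref{lem:heavy} to the subgraph induced by $C$ and $v$, and the set $\{v\}$. It shows that $v$ is joined to another vertex by $M$ internally disjoint paths. Thus $v\in Y$, a contradiction.
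\end{proof}

A \emph{region} is a non-empty connected set $R$ inside a component $K$ of $G-Y$ such that every component of $K-R$ has a neighbor in $Y$. There are at most $q$ components of $K-R$. For each of them, the edges to $R$ form a bond of $K$. Hence $|\delta(R)|\le q+qb$. A region is determined by $\delta(R)$ and one of its vertices, so all regions can be listed in polynomial time.

A \emph{task} is a triple $(R,e,\iota)$. Here $R$ is a region, $e\in\delta(R)$, and $\iota\colon F\to[0,k]$ is a function on some set $F$ of edges between $R$ and $Y$, with $e\notin F$. The values of $\iota$ are the \emph{inputs}. Given a spanning tree of $G[R]$, add $e$ and $F$ to it as pendant edges, each with a new end outside $R$, and root it at the new end of $e$. Give each $f\in F$ the height $\iota(f)$, and compute the other heights by~\eqref{eq:height}. The tree is a \emph{solution} if all heights are at most $k$ and~\eqref{eq:turn} holds at every vertex of $R$. Let $\val(R,e,\iota)$ be the least height of $e$ in a solution, or $\infty$ if there is none.

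Let $e'$ be an edge of a solution with both ends in $R$, and let $R'$ be the set of vertices of $R$ below $e'$. Then $R'$ is again a region. Indeed, a component of $K-R'$ that avoids $R\setminus R'$ contains a component of $K-R$. The component that contains the connected set $R\setminus R'$ is either joined to $Y$ by $e$, or contains the other end of $e$ and therefore a component of $K-R$. So $e'$ defines a \emph{subtask} $(R',e',\iota')$, where $\iota'$ is the restriction of $\iota$ to the edges entering $R'$.

Call a solution \emph{tight} if the height of $e$ is $\val(R,e,\iota)$ and the height of every such $e'$ is the value of its subtask.

\begin{lemma}\label{lem:tasks}
Every task of finite value has a tight solution. Given $D\subseteq[0,k]$, the values of all tasks with inputs in $D$ can be computed in time polynomial in $|D|$ and the size of the instance.
\end{lemma}

\begin{proof}
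For the first statement we use induction on $|R|$. Take a solution that minimizes the height of $e$, and let $v$ be the vertex that $e$ leaves. For each edge $e'\notin F$ that enters $v$, replace the subtree below $e'$ by a tight solution of its subtask. The height of $e'$ does not increase, so the result is a solution, and it is tight.

Since $|F|\le q$, there are polynomially many tasks with inputs in $D$. Process them by increasing $|R|$. Let $D'$ consist of $D$ and the finite values found so far. For a task $(R,e,\iota)$, try every candidate $a\le k$ that is $0$ or has the form $g+c(f,e)$ with $g\in D'$ and $f$ adjacent to $e$. Apply Theorem~\ref{thm:xp} to $G[R]$ with its pendant edges, rooted at the new end of $e$. Use the list $\{a\}$ for $e$, the list $\{\iota(f)\}$ for each $f\in F$, and the list $D'$ for all other edges. This graph is $t$-free, because the five excluded graphs have minimum degree at least two. By Theorem~\ref{thm:obs}, its tree-cut width is bounded.

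As in Lemma~\ref{lem:label}, a valid labeling gives a solution in which $e$ has height at most $a$. Conversely, the inner edges of a tight solution have heights in $D'$, since their subtasks were processed earlier. Thus a finite $\val(R,e,\iota)$ is a candidate, and a tight solution gives a valid labeling for it. The value is therefore the least successful candidate, or $\infty$ if none succeeds.
\end{proof}

Let $D_0=\{0\}$. Let $D_{j+1}$ consist of $D_j$, the finite values of all tasks with inputs in $D_j$, and all numbers $g+c(e,f)\le k$ with $g\in D_j$ and $e,f$ adjacent. Each step increases the size only polynomially. As $|Y|$ is bounded, $D_{2|Y|}$ can be computed in polynomial time.

\begin{lemma}\label{lem:values}
If $\opt\le k$, then $G$ has a spanning tree of diameter at most $k$, rooted at $r$, all of whose heights belong to $D_{2|Y|}$.
\end{lemma}

\begin{proof}
Let $T$ have diameter at most $k$. Let $R$ be the vertex set of a component of $T-Y$, and let $K$ be the component of $G-Y$ that contains it. Starting from any vertex of $K-R$, follow $T$ toward $r$ until the first vertex of $Y$. Before that vertex, the path stays in $K$ and avoids $R$. So $R$ is a region.

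Process the components of $T-Y$ from the leaves toward the root. Such a component $R$ defines a task: $e$ is the edge of $T$ leaving $R$, and the inputs are the current heights of the edges of $T$ entering $R$ from $Y$. The current tree on $R$ is a solution. Replace it by a tight one. We still have a spanning tree, and no height outside $R$ increases, so the diameter remains at most $k$. Later replacements do not alter the inputs of $R$. In the final tree, therefore, every component of $T-Y$ carries a tight solution of its task.

For $y\in Y\setminus\{r\}$, let $i(y)$ be the number of vertices of $Y$ in the subtree rooted at $y$. We prove by induction that the edge leaving $y$ has height in $D_{2i(y)}$. Consider an edge $e$ entering $y$. If $e$ leaves a vertex of $Y$, its height is in $D_{2i(y)-2}$. Otherwise its height is the value of a task whose inputs are in $D_{2i(y)-2}$, so it is in $D_{2i(y)-1}$. The claim now follows from~\eqref{eq:height}.

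Thus all edges leaving vertices of $Y$ have heights in $D_{2|Y|-2}$. By tightness, every other height is the value of a task with inputs in that set, and so belongs to $D_{2|Y|-1}$.
\end{proof}

\begin{theorem}\label{thm:minor}
Let $\Gcal$ be a minor-closed class. Then $\Gcal$ has bounded tree-cut width if and only if, for some $t$, it contains none of $S^1_t$, $S^2_t$, $K_{3,t}$, and $P_t$. In this case \pb can be solved in polynomial time on $\Gcal$, for arbitrary costs. Otherwise, deciding whether $\opt=0$ on $\Gcal$ is \np-complete, even with costs in $\{0,1\}$.
\end{theorem}

\begin{proof}
The graph $S^1_t$ is planar, so a minor-closed class that excludes it also excludes a wall. The equivalence thus follows from Theorem~\ref{thm:obs}, and the hardness from Theorem~\ref{thm:top}.

If the tree-cut width is bounded, there is $t$ such that all graphs in $\Gcal$, and hence all their minors, are $t$-free. To decide whether $\opt\le k$, compute $D_{2|Y|}$ and apply Theorem~\ref{thm:xp} with this set as the list of every edge. The running time is polynomial, and the answer is correct by Lemmas~\ref{lem:label} and~\ref{lem:values}. A binary search for $k$ between $0$ and $n$ times the largest cost gives an optimal tree.
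\end{proof}

Each of the four families contains the diamond as a minor, and cacti do not. Outerplanar graphs include every $S^1_t$. Theorem~\ref{thm:minor} thus recovers both the polynomial case and the outerplanar \np-hardness of~\cite{BGPSST}, although it does not give their running time or their extra restrictions on the costs. Each of the four families also has arbitrarily large bonds, so the theorem gives a polynomial-time algorithm whenever bonds have bounded size.

\section{Concluding remarks}\label{sec:conclusion}

Tree-cut width separates the easy from the hard cases of \pb on all minor-closed classes. It also separates the approximable from the inapproximable cases on all classes closed under topological minors. One question remains in the latter setting. When the tree-cut width is bounded and costs are written in binary, some classes are polynomial and others are weakly \np-hard. We have not determined the border between them.

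Our reductions use diameter zero, and in general their costs violate the triangle inequality. It would be interesting to classify the problem under that inequality, where degree three is already easy~\cite{WS}. Finally, the dependence of the exponent in Theorem~\ref{thm:xp} on $w$ is necessary by Theorem~\ref{thm:w1}, unless ${\sf FPT}={\sf W}[1]$, but we do not know whether it must be quadratic.

\end{document}
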